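\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}[equation]{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\renewcommand{\thesubsection}{\S\,\thesection\,\alph{subsection}}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\LX}{\mathcal L_X}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}{\langle\eta\rangle}

\begin{document}

\title{\bf Large Singular Solutions of the Prescribed Scalar Curvature
Equation with Polynomial Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the estimate $u(x)\le C|x|^{-(n-2)/2}$ at an isolated singularity
of the conformal scalar curvature equation fails for a polynomial curvature
function in every dimension $n\ge6$. For $n\ge7$, a single polynomial admits
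solutions of arbitrarily fast growth. The earlier counterexamples have
curvature of class $C^1$. For $n\le5$, where the estimate is known to hold if
the curvature has more than $(n-2)/2$ derivatives, we show that this threshold
is exact.
\end{abstract}

\noindent{\bf AMS MS Classification}: Primary 35J60; Secondary 53C21, 35B44.

\section{Introduction}

This article concerns positive solutions of
\begin{equation}\label{eq}
\Delta u+n(n-2)\,K\,u^{\frac{n+2}{n-2}}=0
\qquad\text{in }\{0<|x|<r\}\subset\R^n,\quad n\ge3,
\end{equation}
where $K$ is a positive function defined across the origin. The metric
$u^{4/(n-2)}dx^2$ has scalar curvature $4n(n-1)K$. For constant $K$,
Caffarelli, Gidas and Spruck \cite{CGS} prove that
\begin{equation}\label{slow}
u(x)\le C\,|x|^{-\frac{n-2}2}\qquad\text{near }0,
\end{equation}
and that a singular solution is asymptotic to a radial (Fowler) solution; see
also \cite{KMPS}. For variable $K$, the study of asymptotics begins with
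\eqref{slow}. The estimate fails exactly when the rescalings
$\tau^{(n-2)/2}u(\tau x)$, $\tau\to0$, contain a blow-up sequence on an
annulus. One solution then carries infinitely many bubbles.

How smooth can $K$ be when bubbles form at infinitely many scales? For
sequences of regular solutions on $S^n$, Leung \cite{Le2} superimposes
perturbations on concentric annuli and obtains blow-up for a fixed $K$ of class
$C^{n-1,\beta}$, $n\ge6$. He names towers and clusters of bubbles as the next
objects to construct. Sequences with unbounded energy are built by Chen and Lin
\cite{CL3} and by Wei and Yan \cite{WY}. For a single solution, in which all
the scales must coexist, much less is known.

Estimate \eqref{slow} is established in \cite{CL1,CL2,Lin,Z,TZ2} under
regularity and flatness conditions on $K$. For $n\le5$ regularity alone
suffices: by L.~Zhang \cite{Z} and Taliaferro and Zhang \cite{TZ2},
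\eqref{slow} holds if $K\in C^\alpha$ for some $\alpha>(n-2)/2$.
Counterexamples are due to Taliaferro and Zhang \cite{TZ1} (continuous $K$),
Leung \cite{Le1} (Lipschitz $K$, $n\ge5$), Taliaferro \cite{T} ($K\in C^1$,
$n\ge6$), and, very recently, Du, Yang and Yang \cite{DYY} ($K\in C^1$, $n=5$).
In these works $K$ is produced together with $u$. To our knowledge no
counterexample with $K\in C^2$ was known in any dimension. For the Yamabe
equation on a smooth curved background, faster growth than \eqref{slow} is
found in \cite{HJ} when $n\ge30$.

We show that from dimension six on, no regularity assumption on $K$ implies
\eqref{slow}.

\subsection{Main results}

Throughout, $\Theta:(0,1)\to(0,\infty)$ denotes an arbitrary continuous
function.

\begin{mainthm}\label{main}
For every $n\ge6$ there is a polynomial $K$ with $K(0)=1$ for which
\eqref{eq} has a smooth positive solution violating \eqref{slow}. More
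precisely:

{\rm(a)} Let $n\ge7$ and $x=(t,y,z)\in\R\times\R\times\R^{n-2}$. For a large
integer $\ell$ put $m=2\ell(n-6)-2$, $N=2\ell(n-2)$ and $k=3\ell+1$. There are
$c,r>0$ such that, for
\begin{equation}\label{K7}
K=1-t^m|z|^2+c\,\bigl(3t^{N-2k}y^2-2t^{N-3k}y^3\bigr)
\end{equation}
and every $\Theta$, equation \eqref{eq} has a solution with
\[
\limsup_{x\to0}\frac{u(x)}{\Theta(|x|)}=\infty
\qquad\text{and}\qquad
\liminf_{x\to0}|x|^{\frac{n-2}2}u(x)>0 .
\]

{\rm(b)} Let $n=6$ and $x=(t,z)\in\R\times\R^5$. There are $a,c,r>0$ such
that, for $K=1-a|z|^2-c\,t^8$, equation \eqref{eq} has a solution with
$\limsup_{x\to0}|x|^8u(x)>0$.
\end{mainthm}

In (a), $K$ does not depend on $\Theta$, the metric is complete at $0$, and
$K-1=O(|x|^\ell)$ with $\ell$ as large as we wish. The next result is global
and covers all dimensions.

\begin{theorem}\label{sphere}
Let $n\ge3$. For every $\Theta$ there is a positive function $K$ on $S^n$, of
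class
\[
C^{0,\frac12}\ \ (n=3),\qquad C^{0,1}\ \ (n=4),\qquad
C^{1,\frac12}\ \ (n=5),\qquad C^\infty\ \ (n\ge6),
\]
and a smooth conformal metric on $S^n$ minus the south pole with scalar
curvature $4n(n-1)K$, whose conformal factor in stereographic coordinates
satisfies $\limsup_{x\to0}u(x)/\Theta(|x|)=\infty$.
\end{theorem}

Together with the result of \cite{Z,TZ2} quoted above, which is not used
anywhere else, these theorems give the following answer.

\begin{corollary}
Estimate \eqref{slow} holds for all positive real-analytic $K$ and all
solutions if and only if $n\le5$. The same is true with $C^\infty$ in place of
real-analytic. For $n\le5$ it holds for all positive $K$ of H\"older order
$\alpha$ if and only if $\alpha>(n-2)/2$, where order $1$ means Lipschitz.
\end{corollary}

The polynomial examples are local. We do not know whether an analytic $K$
permits arbitrarily fast growth when $n=6$.

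\subsection{Main features of the proofs}

A bubble of scale $\lambda$ sitting on a background of height $b$ has
interaction $b\lambda^{(n-2)/2}$, which must be balanced by a multiple of
$-\lambda^2\Delta K$. This explains the role of dimension six. A polynomial has
only finitely many isolated critical points, so the infinitely many positions
of the bubbles have to be selected by the solution itself.

For $n\ge7$ the selection is made by the oscillation of a Fowler solution. The
function \eqref{K7} has a rising ridge $\{y=t^k,\ z=0\}$, and in each period
there is a point of the ridge where a bubble is in equilibrium. This bubble
creates a local maximum of the background on the nearby $t$-axis, which
consists of critical points of $K$. There we erect a tower of any prescribed
height. For $n=6$ there are no towers. We use an infinite chain of bubbles
along the $t$-axis, whose tension is balanced by the pull of $K$ toward $0$.

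Section 2 gives a Lyapunov--Schmidt reduction that is uniform in the height of
a tower. Parts (a) and (b) are proved in Sections 3 and 4, and
Theorem~\ref{sphere} in Section 5. Several ingredients are borrowed. The
placing of bubbles at geometric scales follows \cite{Le2}. The balance that
supports a tower is that of \cite{CL3}, and its borderline form in dimension
six is familiar from \cite{D}. Local Pohozaev identities are used to remove
Lagrange multipliers as in \cite{PWY}. Weighted right inverses near Fowler
solutions go back to \cite{MP}. In Section 5 a cut-off error is absorbed into
$K$, as in \cite{Le1,T}.

\subsection{Conventions}

Put $\gamma=\frac{n-2}2$, $p=\frac{n+2}{n-2}$ and $2^*=p+1$. Lebesgue measure
and surface measure in $\R^n$ are divided by the volume of the unit ball. Then
$Gf=\int|\cdot-x'|^{2-n}f(x')\,dx'$ solves $-\Delta Gf=n(n-2)f$. The bubbles
\[
V_{\lambda,\xi}(x)=\Bigl(\frac{\lambda}{\lambda^2+|x-\xi|^2}\Bigr)^{\gamma}
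\]
satisfy $G(V_{\lambda,\xi}^p)=V_{\lambda,\xi}$ and
$\int V_{\lambda,\xi}^p=\lambda^\gamma$. We write $V=V_{1,0}$,
$\br=1+|\eta|$, and
\[
I_0=\frac1{2^*}\int V^{2^*},\qquad
I_2=\frac1{2^*}\int\eta_1^2\,V^{2^*}d\eta .
\]
Each construction has a small parameter $\delta$, and a second parameter
($\varepsilon$, $r$ or $\lambda$) which is then taken small in terms of
$\delta$. The symbol $o(1)$ refers to the second parameter, so it may be
absorbed into $O(\delta)$. The constants in $C$, $O(\cdot)$ and $\asymp$ depend
on neither parameter. All estimates are uniform in the number of bubbles. We
set $\beta=\sqrt\delta$.

\section{Stacks of bubbles}

\subsection{Geometry}

Fix $C_0\ge1$. Constants in this section depend only on $n$ and $C_0$. Consider
bubbles $V_i=V_{\lambda_i,\xi_i}$, $0\le i\le H$, and numbers $b_0,d_0>0$ with
$d_0b_0^{1/\gamma}\le C_0$. For $i\ge1$ put
\[
b_i=V_{i-1}(\xi_i),\qquad g_i=\nabla V_{i-1}(\xi_i),\qquad
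d_i=\bigl(\lambda_{i-1}^2+|\xi_i-\xi_{i-1}|^2\bigr)^{1/2},
\]
so that $d_ib_i^{1/\gamma}\le1$. Thus $b_i$ is the height of the background
seen by $V_i$, and $d_i$ is the length over which it varies. For $i\ge0$ put
\[
e_i=b_i\lambda_i^\gamma,\qquad
\rho_i=(\lambda_i^\gamma/b_i)^{\frac1{n-2}},\qquad
B_i=B(\xi_i,\rho_i),\qquad \Omega_i=B_i\setminus B_{i+1},
\]
with $B_{H+1}=\emptyset$. We call these data an \emph{$\varepsilon$-stack} if
\begin{equation}\label{stack}
\rho_i\le\varepsilon d_i\ \ (i\ge0);\qquad
d_i\le\varepsilon\rho_{i-1}\ \text{ and }\
|\xi_i-\xi_{i-1}|\notin(\lambda_{i-1},4\lambda_{i-1})\ \ (i\ge1).
\end{equation}
The definitions give (the last two for $i\ge1$)
\begin{equation}\label{ids}
\frac{\lambda_i}{\rho_i}=\rho_ib_i^{1/\gamma}=e_i^{\frac1{n-2}}\le C_0\varepsilon,
\qquad
\frac{\lambda_i}{\lambda_{i-1}}=\Bigl(\frac{\rho_i}{d_i}\Bigr)^2,\qquad
\frac{b_{i-1}}{b_i}=\Bigl(\frac{d_i}{\rho_{i-1}}\Bigr)^{n-2}.
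\end{equation}
Moreover $B_{i+1}\subset B(\xi_i,2\varepsilon\rho_i)$. The shell
$\Sigma_i=\{2\lambda_i\le|x-\xi_i|\le3\lambda_i\}$ lies in $\Omega_i$, at
distance at least $\lambda_i/2$ from $B_{i+1}$.

\subsection{The ansatz}

When dealing with $V_i$ we use the variable $\eta=(x-\xi_i)/\lambda_i$, and we
identify functions of $\eta$ with functions on $S^n$ by stereographic
projection. By conformal covariance,
\[
G(V_i^p\,q)=V_i\,\G q,\qquad
\G=\Bigl(1-\tfrac4{n(n-2)}\Delta_{S^n}\Bigr)^{-1}.
\]
The operator $\G$ maps $L^{2n}(S^n)$ compactly into $C^1(S^n)$. The kernel of
$1-p\G$ is spanned by the coordinate functions $Y=(Y_0,\dots,Y_n)$. Let
\[
Q=\{q:\ \|q\|_{L^\infty(S^n)}\le M,\ \ \|q\|_{L^{2n}(S^n)}\le\delta\},
\]
where $M=M(n,C_0)$ is fixed in \ref{s:inf}. Until then, $M$ affects only how
small $\varepsilon$ must be.

Suppose we are given $q_0,\dots,q_H\in Q$ and $h,K\in C^1(\overline{B_0})$ with
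\begin{equation}\label{data}
0\le h\le2b_0,\qquad|\nabla h|\le C_0b_0/d_0,\qquad|K-1|\le\varepsilon .
\end{equation}
Define
\[
F=\sum_i\one_{\Omega_i}V_i^p(1+q_i),\qquad v_i=G(\one_{\Omega_i}F),\qquad
u=h+GF,\qquad h_i=h+\sum_{i'<i}v_{i'} .
\]

\begin{lemma}\label{shape}
{\rm(a)} In $\R^n$ we have $v_i=V_i(1+O(\delta))$ and
$\nabla v_i=\nabla V_i+O\bigl(\delta V_i/(\lambda_i+|x-\xi_i|)\bigr)$. Also
$\int_{B_i}F=\lambda_i^\gamma(1+O(\delta))$ and
$\int_{B_i}|F|\le C\lambda_i^\gamma$.

{\rm(b)} For $i\ge1$,
\begin{equation}\label{bg}
h_i=b_i(1+O(\delta)),\qquad
\nabla h_i=g_i+O(\delta b_i/d_i)\qquad\text{on }B_i .
\end{equation}

{\rm(c)} On $\Omega_i$, $u=V_i(1+\G q_i+\omega_i)$, where $|\omega_i|\le C$
and $\|\one_{\Omega_i}\omega_i\|_{L^{2n}(S^n)}=o(1)$.

{\rm(d)} If $|f(\eta)|\le\br^{n-1}$, then
$\int_{\Omega_i}f(\eta)u^{2^*}dx=\int fV^{2^*}d\eta+O(\delta)$.
\end{lemma}

\begin{proof}
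(a) We have $v_i=V_i(1+\G q_i+r_i)$ with
$r_i=-\G\bigl((1+q_i)\one_{S^n\setminus\Omega_i}\bigr)$. By \eqref{ids}, the
complement of $\Omega_i$ has spherical measure $O(\varepsilon^n)$. Hence
$\|r_i\|_{C^1}=o(1)$, while $\|\G q_i\|_{C^1}\le C\delta$. This proves the
estimates for $v_i$. Letting $x\to\infty$ in these and in
$G(V_i^p|q_i|)\le C\delta V_i$ gives the integrals over $\Omega_i$. We sum them
using $\lambda_{i+1}\le\varepsilon^2\lambda_i$.

(b) Write $h_i=h_{i-1}+v_{i-1}$. On $B_i$ we have
$V_{i-1}=b_i(1+O(\varepsilon))$ and
$\nabla V_{i-1}=g_i+O(\varepsilon b_i/d_i)$. By \eqref{data} or by induction,
$|h_{i-1}|+d_{i-1}|\nabla h_{i-1}|\le Cb_{i-1}\le C\varepsilon b_i$, and
$d_i\le d_{i-1}$. So $h_{i-1}$ contributes $o(1)$ to both relative errors, and
the constants do not grow with $i$.

(c) On $\Omega_i$, by (a), (b) and \eqref{ids},
\[
\frac{h_i}{V_i}\le C\Bigl(\frac{\lambda_i+|x-\xi_i|}{\rho_i}\Bigr)^{n-2},
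\qquad
\sum_{i'>i}\frac{v_{i'}}{V_i}\le
C\Bigl(\varepsilon+\frac{\rho_{i+1}}{|x-\xi_{i+1}|}\Bigr)^{n-2}.
\]
Both are bounded, and both are $o(1)$ off a set of spherical measure $o(1)$.

(d) This follows from (c), because $\br^{n-1}V^{2^*}$ is integrable.
\end{proof}

\subsection{The infinite dimensional step}\label{s:inf}

Put $R_i=\one_{\Omega_i}K\,(u/V_i)^p-1-p\,\G q_i$. By Lemma \ref{shape}(c),
\[
\|R_i\|_{L^\infty}\le C,\qquad\|R_i\|_{L^{2n}}\le C\delta^2+o(1).
\]
The Gram matrix of $Y_0,\dots,Y_n$ on $\Sigma_i=\{2\le|\eta|\le3\}$ is positive
definite. By the Fredholm alternative there are a unique $c_i\in\R^{n+1}$ and
a unique $\hat q_i$ orthogonal to the $Y_\alpha$ such that
\[
\hat q_i-p\,\G\hat q_i=R_i+\one_{\Sigma_i}\,c_i\cdot Y .
\]
They satisfy $|c_i|+\|\hat q_i\|_{L^{2n}}\le C\|R_i\|_{L^{2n}}$, and hence
$\|\hat q_i\|_{L^\infty}\le C$. We take $M$ to be this last constant. Then
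$\hat q_i\in Q$ for small $\delta$ and $\varepsilon$. If $\hat q_i=q_i$ for all
$i$, then
\begin{equation}\label{mult}
F=Ku^p+\sum_i\one_{\Sigma_i}V_i^p\,c_i\cdot Y\qquad\text{on }B_0 .
\end{equation}

\subsection{Forces}

Let $X$ be a coordinate field $\partial_\alpha$ or the dilation field
$Z_i=x-\xi_i$. Put
\[
\LX u=X\cdot\nabla u+\tfrac1{2^*}(\operatorname{div}X)\,u,\qquad
\Phi_i(X)=\int_{B_i}(F-Ku^p)\,\LX u .
\]

\begin{lemma}\label{force}
{\rm(a)} We have
\begin{equation}\label{poh}
\Phi_i(X)=\int_{B_i}F\,\LX h_i+\frac1{2^*}\int_{B_i}(X\cdot\nabla K)\,u^{2^*}
+O\Bigl(\rho_i^{n-1}b_i^{2^*}\sup_{B_i}|X|\Bigr).
\end{equation}

{\rm(b)} If \eqref{bg} also holds for $i=0$, with some vector $g_0$, then for
all $i\ge0$
\begin{align*}
\Phi_i(Z_i)&=\gamma e_i+\frac1{2^*}\int_{B_i}(Z_i\cdot\nabla K)\,u^{2^*}
+O(\delta e_i),\\
\Phi_i(\partial_\alpha)&=\lambda_i^\gamma(g_i)_\alpha
+\frac1{2^*}\int_{B_i}\partial_\alpha K\,u^{2^*}+O(\delta e_i/d_i).
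\end{align*}

{\rm(c)} If $\hat q_i=q_i$ and $\Phi_i(Z_i)=\Phi_i(\partial_\alpha)=0$ for all
$i$ and $\alpha$, then $F=Ku^p$ on $B_0$.
\end{lemma}

\begin{proof}
(a) On $B_i$ we have $u=h_i+G(\one_{B_i}F)$. The kernel obtained by applying
$\LX$ in $x$ to $|x-x'|^{2-n}$ is locally integrable and antisymmetric. For
$X=Z_i$ it equals $-\gamma(|x-\xi_i|^2-|x'-\xi_i|^2)\,|x-x'|^{-n}$. Hence
$\int_{B_i}F\,\LX G(\one_{B_i}F)=0$. Next,
$2^*u^p\LX u=\operatorname{div}(u^{2^*}X)$. We integrate by parts and use
$u\le Cb_i$ on $\partial B_i$.

(b) Insert \eqref{bg} and Lemma \ref{shape}(a) into \eqref{poh}. By
\eqref{ids},
\[
\rho_i^{n-1}b_i^{2^*}
=\frac{e_i}{d_i}\,e_i^{\frac1{n-2}}\,d_ib_i^{1/\gamma}=o(e_i/d_i).
\]

(c) We argue downward from $i=H$. If $c_{i'}=0$ for all $i'>i$, then
\eqref{mult} gives $\int_{\Sigma_i}V_i^p(c_i\cdot Y)\,\LX u=0$ for the $n+1$
fields $X$. By Lemma \ref{shape}(a),(b), the rescaled function
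$\lambda_i^\gamma u$ is $O(\delta)$-close to $V$ in $C^1(\{2\le|\eta|\le3\})$.
The $n+1$ functions $\LX V$ are nonzero multiples of the $VY_\alpha$. So the
matrix of this system for $c_i$ is a small perturbation of an invertible one,
and $c_i=0$.
\end{proof}

\subsection{The fixed point scheme}\label{s:fix}

In each application we solve for all unknowns at once, by the
Schauder--Tychonoff theorem. The unknowns range over a countable product of
compact convex metrizable sets. The factors $Q$ carry the weak$^*$ topology and
are mapped by $q_i\mapsto\hat q_i$. Suppose that the parameters of a stack
converge, that $h$ and $K$ converge in $C^1$, and that the $q_i$ converge
weak$^*$. Then $F$ converges weak$^*$, so $GF$ converges in $C^1_{\rm loc}$,
and $R_i$ converges boundedly almost everywhere. Hence $\hat q_i$ and
$\Phi_i(X)$ depend continuously on the unknowns.

We also use the following \emph{sign rule}. Suppose that an unknown $\theta$
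ranges over $[-1,1]$, and that a continuous function $\Phi$ of the unknowns is
positive whenever $\theta=1$ and negative whenever $\theta=-1$. Map $\theta$ to
the point of $[-1,1]$ nearest to $\theta-\Phi$. Then $\Phi=0$ at any fixed
point. The same applies to $-\Phi$.

\section{Dimensions $n\ge7$}

Here $\gamma>2$. All functions are invariant under the orthogonal group of the
variable $z$, and all centers have $z=0$. So $\Phi_i(\partial_\alpha)$ vanishes
for the $z$-directions.

\subsection{The Fowler background}

Fix a positive non-constant periodic solution of
$U''-\gamma^2U+n(n-2)U^p=0$. Let $T$ be its period, with the maximum at $0$ and
the minimum at $T/2$. Then $u_*=|x|^{-\gamma}U(\log|x|)$ solves \eqref{eq} with
$K=1$. Fix $\sigma\ge2$ with $\sigma-\gamma\in\mathbb Z+\frac12$ and
$\sigma\ge4n(n-2)p\max U^{p-1}$. Let $D=B(0,r)$ with $r\le1$, and put
\[
\|f\|_*=\bigl\||x|^{\gamma+1-\sigma}f\bigr\|_{L^{2n}(D,\,|x|^{-n}dx)} .
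\]

\begin{lemma}\label{lin}
There is a linear map $f\mapsto\varphi$, commuting with rotations, such that
\[
-\Delta\varphi=n(n-2)\bigl(p\,u_*^{p-1}\varphi+f\bigr),\qquad
|\varphi|+|x||\nabla\varphi|\le C\|f\|_*\,|x|^{\sigma-\gamma}
\quad\text{in }D\setminus\{0\},
\]
with $C$ independent of $r$. It takes weakly convergent sequences to sequences
converging in $C^1_{\rm loc}(D\setminus\{0\})$.
\end{lemma}

\begin{proof}
Extend $f$ by zero and write $\varphi=|x|^{\sigma-\gamma}\psi$, $s=\log|x|$. On
$\R\times S^{n-1}$ the equation reads
\[
\bigl((\partial_s+\sigma)^2+\Delta_{S^{n-1}}-\gamma^2\bigr)\psi
+n(n-2)p\,U^{p-1}\psi=-n(n-2)|x|^{\gamma+2-\sigma}f .
\]
By H\"older's inequality the right side has norm at most $C\|f\|_*$ in
$L^2\cap L^{2n}$. On spherical harmonics of degree $l$, the first operator has
Fourier symbol
$(\sqrt{-1}\,\omega+\sigma-\gamma-l)(\sqrt{-1}\,\omega+\sigma+\gamma+l)$, of
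modulus at least $\sigma/2$. The potential is at most $\sigma/4$. So there is a
unique solution $\psi\in H^2$. Local $W^{2,2n}$ estimates complete the proof.
\end{proof}

\subsection{Placing the bubbles}

Fix an integer $\ell\ge\sigma+2$. Then \eqref{K7} is a polynomial, and
$K-1=O(|x|^\ell)$. Put $A=4I_2$ and
\[
\Psi(s)=A\Bigl(\frac A{U(s)}\Bigr)^{\frac2{\gamma-2}}
\Bigl(\gamma+\frac{m\gamma}2-\frac{U'(s)}{U(s)}\Bigr).
\]
We have $0<\Psi(0)<\Psi(T/2)$. Choose $c$ so that
\begin{equation}\label{cdef}
\Psi(0)<cNI_0<\Psi(T/2).
\end{equation}
Constants may now depend on $U$, $\ell$ and $c$.

Let $r=\exp(-j_0T+3T/4)$ with $j_0$ large. For each $j\ge j_0$ choose any
integer $H_j\ge1$. We build a stack with $H=H_j$, and omit the index $j$ from
its data. The centers are $\xi_i=(t_i,y_i,0)$, and the parameters are
$\theta_i^t,\theta_i^y,\theta_i^\lambda\in[-1,1]$. Put
\[
\tau=t_0=\exp\bigl(-jT+\tfrac T4(1+\theta_0^t)\bigr),\qquad
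y_0=\tau^k(1+\beta\theta_0^y),\qquad \tilde b_0=u_*(\tau,0,0),
\]
and abbreviate $w=\tau^m$, $\kappa=\tau^{N-2k}=w\tau^{2\ell}$. For $i\ge1$ put
\[
t_i=t_{i-1}+\beta\theta_i^t\,(\lambda_{i-1}^2+y_{i-1}^2)^{1/2},\qquad
\tilde b_i=V_{i-1}(t_i,0,0),\qquad y_i=\beta\theta_i^y\lambda_i .
\]
For all $i\ge0$ the scale is
\[
\lambda_i=(Aw/\tilde b_i)^{\frac1{\gamma-2}}(1+\beta\theta_i^\lambda).
\]
Finally let $b_0=u_*(\xi_0)$, $g_0=\nabla u_*(\xi_0)$ and $d_0=\tau$.

Since $m+\gamma=(\gamma-2)(4\ell+1)$, we find
\[
\lambda_0\asymp\tau^{4\ell+1},\qquad d_1\asymp\tau^{k}=\tau^{3\ell+1},\qquad
\rho_0\asymp\tau^{2\ell+1},\qquad
w\lambda_0^2\asymp\kappa\tau^{2k}=\tau^N .
\]
Next,
$\lambda_i/\lambda_{i-1}\asymp(\tilde b_{i-1}/\tilde b_i)^{1/(\gamma-2)}$. We
have $\tilde b_0/\tilde b_1\asymp\tau^{2\ell\gamma}$. For $i\ge2$, inductively,
$d_i\asymp\lambda_{i-1}$ and
$\tilde b_{i-1}/\tilde b_i\asymp w\lambda_{i-1}^2\le C\tau^N=C\tau^{4\ell\gamma}$.
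Therefore
\begin{equation}\label{sizes}
\lambda_i\le C\tau^{2\ell}\lambda_{i-1},\qquad
\lambda_i\le C\tau^{3\ell}d_i\qquad(i\ge1).
\end{equation}
It follows that $b_i=\tilde b_i(1+o(1))$, and so
\begin{equation}\label{ei}
e_i=Aw\lambda_i^2\,(1+\beta\theta_i^\lambda)^{\gamma-2}(1+o(1))\qquad(i\ge0).
\end{equation}
By \eqref{ids}, conditions \eqref{stack} hold with $\varepsilon=Cr^\ell$.

The remaining unknowns are the $q_i\in Q$ of each stack, and a function $f$ in
the ball $\{\|f\|_*\le1\}$ with its weak topology. For every stack take
$h=u_*+\varphi$, with $\varphi$ given by Lemma \ref{lin}. Then \eqref{data}
holds for a suitable $C_0$, and \eqref{bg} holds for $i=0$.

\subsection{The forces}

On $B_0$ we have $t=\tau(1+o(1))$, and
\begin{align*}
\partial_tK&=-mt^{m-1}|z|^2
+c\bigl(3(N-2k)t^{N-2k-1}y^2-2(N-3k)t^{N-3k-1}y^3\bigr),\\
\partial_yK&=6c\,t^{N-2k}\,y\,(1-y/t^k),\\
Z_i\cdot\nabla K&=-2t^m|z|^2+(t-t_i)\,\partial_tK+(y-y_i)\,\partial_yK .
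\end{align*}
On $\Omega_0$, $y/\tau^k=1+\beta\theta_0^y+o(1)\br$. Hence
\begin{align*}
\partial_tK&=-m\tau^{-1}w\lambda_0^2|\eta_z|^2+cN\tau^{N-1}
+O(\beta)\,\tau^{N-1}\br^3,\\
\partial_yK&=-6c\kappa\tau^k\bigl(\beta\theta_0^y+O(\delta)\br^2\bigr),\\
Z_0\cdot\nabla K&=-2w\lambda_0^2|\eta_z|^2+o(w\lambda_0^2)\br^4 .
\end{align*}
On $\Omega_i$ with $i\ge1$, we have $|y|\le2\rho_1=o(\tau^k)$ and
$\kappa=o(w)$. Hence
\begin{align*}
\partial_tK&=O(\tau^{-1}w\lambda_i^2)\br^2,\\
\partial_yK&=6c\kappa\lambda_i\bigl(\beta\theta_i^y+\eta_y+o(1)\br\bigr),\\
Z_i\cdot\nabla K&=-2w\lambda_i^2|\eta_z|^2+o(w\lambda_i^2)\br^3 .
\end{align*}
We integrate these against $u^{2^*}$ by Lemma \ref{shape}(d), noting that
$\frac1{2^*}\int|\eta_z|^2V^{2^*}=\gamma A/2$.

The cells $\Omega_{i'}$ with $i'>i$ also lie in $B_i$. By \eqref{sizes} they
contribute $o(\tau^{-1}w\lambda_i^2)$ to the integral of
$\partial_tK\,u^{2^*}$, and $o(\kappa\lambda_i)$ to that of
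$\partial_yK\,u^{2^*}$. On them $|x-\xi_i|\le Cd_{i+1}$, so their contribution
to the integral of $(Z_i\cdot\nabla K)u^{2^*}$ is
$O(w\lambda_{i+1}^2+\kappa d_{i+1}\lambda_{i+1})$. This is $o(w\lambda_i^2)$,
because $\kappa d_{i+1}^2\le Cw\lambda_i^2$ and $\lambda_{i+1}=o(d_{i+1})$.

Now apply Lemma \ref{force}(b) and \eqref{ei}. For $i=0$ we use
\[
(g_0)_t=\frac{b_0}\tau\Bigl(-\gamma+\frac{U'}{U}(\log\tau)+o(1)\Bigr),\qquad
e_0=\tau^NA\Bigl(\frac A{U(\log\tau)}\Bigr)^{\frac2{\gamma-2}}(1+O(\beta)),
\]
and $e_0/d_0=o(\kappa\tau^k)$. For $i\ge1$ we use
$(g_i)_t=-2\gamma b_i(t_i-t_{i-1})/d_i^2$, $d_i=o(\tau)$, and
$e_i/d_i\le Cw\tau^{3\ell}\lambda_i=o(\kappa\lambda_i)$. We obtain
\begin{align*}
\Phi_i(Z_i)&=\gamma Aw\lambda_i^2
\bigl[(1+\beta\theta_i^\lambda)^{\gamma-2}-1+O(\delta)\bigr]&&(i\ge0),\\
\Phi_0(\partial_t)&=\tau^{N-1}\bigl[cNI_0-\Psi(\log\tau)+O(\beta)\bigr],\\
\Phi_0(\partial_y)&=-6cI_0\kappa\tau^k\bigl[\beta\theta_0^y+O(\delta)\bigr],\\
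\Phi_i(\partial_t)&=-2\gamma(e_i/d_i)\bigl[\beta\theta_i^t+O(\delta)\bigr]
&&(i\ge1),\\
\Phi_i(\partial_y)&=6cI_0\kappa\lambda_i\bigl[\beta\theta_i^y+O(\delta)\bigr]
&&(i\ge1).
\end{align*}
Recall that $\beta=\sqrt\delta$. By \eqref{cdef}, for small $\delta$ each force
has opposite signs at the two endpoints of the corresponding parameter. So the
sign rule of \ref{s:fix} applies to all the parameters.

\subsection{Proof of Main Theorem \ref{main}(a)}

Let $\chi_j(x)=\chi(\log|x|+jT)$, where $\chi\in C_c^\infty(-T/4,3T/4)$
satisfies $0\le\chi\le1$ and equals $1$ on $[-T/8,5T/8]$. The $\chi_j$ have
disjoint supports. Let $F^j$ and $B^j$ be the source $F$ and the ball $B_0$ of
the $j$-th stack. In $D\setminus\{0\}$ put
\[
u=u_*+\varphi+\sum_j\chi_j\,GF^j .
\]
On $B^j$ this is the function $u$ of Section 2. Map $f$ to
\[
\hat f=\one_{D\setminus\bigcup B^j}\,Ku^p-u_*^p-p\,u_*^{p-1}\varphi
+\sum_j\frac{2\nabla\chi_j\cdot\nabla GF^j+GF^j\,\Delta\chi_j}{n(n-2)} .
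\]
Outside $B^j$, Lemma \ref{shape}(a) gives
$|GF^j|+|x-\xi_0||\nabla GF^j|\le Cb_0(\rho_0/|x-\xi_0|)^{n-2}$. Therefore
\[
|x|^{\gamma+2}|\hat f|\le C|x|^\ell+C|x|^{2\sigma}
+C\sum_j\one_{\operatorname{supp}\chi_j}
\min\Bigl\{1,\Bigl(\frac{\rho_0}{|x-\xi_0|}\Bigr)^{n-2}\Bigr\},
\]
where $\rho_0,\xi_0$ belong to the $j$-th stack. The $j$-th term has norm at
most $C(\rho_0/\tau)^{1/2}\le C\tau^\ell$ in $L^{2n}(|x|^{-n}dx)$. Thus
$\|\hat f\|_*\le C(r^{\ell-\sigma-1}+r^{\sigma-1})\le1$ for small $r$. If the
unknowns converge, then $\hat f$ converges almost everywhere, and hence weakly.

We fix $\delta$ and then $r$, \emph{independently of the heights $H_j$}, and
take a fixed point. Since $\hat f=f$,
\[
-\frac{\Delta u}{n(n-2)}=\one_{D\setminus\bigcup B^j}\,Ku^p+\sum_jF^j .
\]
By Lemma \ref{force}(c), $F^j=Ku^p$ on $B^j$. So $u$ solves \eqref{eq}, and it
is smooth by elliptic regularity. Since $GF^j>0$, we have $u\ge u_*/2$.

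At the center $\xi_H$ of the top bubble of the $j$-th stack, \eqref{sizes}
gives $u\ge\frac12\lambda_H^{-\gamma}\ge2^{\gamma H_j-1}$. This point lies in
the support of $\chi_j$. It remains to choose $H_j$ so that
$2^{\gamma H_j-1}\ge j\max_{\operatorname{supp}\chi_j}\Theta(|x|)$. \qed

\section{Dimension six}

Now $\gamma=p=2$. Let $\zeta=\sum_{i\ge1}i^{-4}$, so that $0<\zeta-1<1/12$. We
take
\[
K=1-\frac{|z|^2}{5I_2}-c\,t^8,\qquad c=\frac3{4\zeta I_0}.
\]
All functions are radial in $z\in\R^5$.

\subsection{The linearized chain}

Let $\mu,\nu$ be bounded sequences indexed by $\mathbb Z$. They will be the
relative changes of the masses and of the gaps in a chain. For $i<i'$ let
$\nu_{ii'}=\nu_{i'i}$ be the mean of $\nu_i,\dots,\nu_{i'-1}$. Put
\[
\Lambda^1(\mu,\nu)_j=\frac1{2\zeta}\sum_{i\ne j}
\frac{\mu_i-4\nu_{ij}}{|i-j|^4},\qquad
\Lambda^2(\mu,\nu)_j=\frac1\zeta\sum_{i\le j<i'}
\frac{\mu_i+\mu_{i'}-5\nu_{ii'}}{(i'-i)^5}.
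\]
For constant sequences these equal $\mu-4\nu$ and $2\mu-5\nu$. Fix an integer
$J\ge1/\delta$. Let $E$ be the space of pairs of bounded sequences
$\bigl((\mu_j)_{j>J},(\nu_j)_{j\ge J}\bigr)$, extended by zero to $\mathbb Z$.
Define $\Lambda:E\to E$ by
$\Lambda=\bigl((\Lambda^1_j)_{j>J},(\Lambda^2_j)_{j\ge J}\bigr)$.

\begin{lemma}\label{chain}
$\Lambda$ is invertible, with a bound independent of $J$. On bounded sets its
inverse is continuous for termwise convergence.
\end{lemma}

\begin{proof}
Use the norm $\max\{\|\mu\|_\infty,2\|\nu\|_\infty\}$. The nearest neighbor
parts of $2\zeta\Lambda^1$ and $\zeta\Lambda^2$ give the system
\[
\mu_{j+1}+\mu_{j-1}-4(\nu_j+\nu_{j-1})=P_j\ \ (j>J),\qquad
\mu_j+\mu_{j+1}-5\nu_j=P'_j\ \ (j\ge J).
\]
Eliminating $\nu$ gives
$8\mu_j-\mu_{j+1}-\mu_{j-1}=4(P'_j+P'_{j-1})-5P_j$. So the system is uniquely
solvable, with
\[
\|\mu\|_\infty\le\tfrac56\|P\|_\infty+\tfrac43\|P'\|_\infty,\qquad
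2\|\nu\|_\infty\le\tfrac45\|\mu\|_\infty+\tfrac25\|P'\|_\infty .
\]
On an element of norm $1$, the remaining parts of $2\zeta\Lambda^1$ and
$\zeta\Lambda^2$ are at most $6(\zeta-1)\le\frac12$ and
$\frac92(\zeta-1)\le\frac38$. For data of this size the solution has norm at
most $\frac{11}{12}$. A Neumann series proves both claims.
\end{proof}

\subsection{Placing the bubbles}

Let $D=B(0,2r)$. The unknowns are the following.
\begin{itemize}
\item $(\bar\mu,\bar\nu)\in E$ with all entries in $[-\beta,\beta]$, with
termwise convergence.
\item A locally Lipschitz function $S$ on $(0,r]$ with $|S|\le2\beta$ and
$|tS'(t)|\le24\beta$, with locally uniform convergence.
\item $q_j\in Q$ for $j\ge1$.
\item $f\ge0$ with $\|f\|_{L^{12}(D)}\le1$, with the weak topology.
\end{itemize}
Starting from $t_1=r$, define for $j\ge1$
\[
\mu_j=\bar\mu_j-\tfrac43S(t_j),\qquad\nu_j=\bar\nu_j-\tfrac13S(t_j),
\]
\[
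t_{j+1}=t_j-t_j^2(1+\nu_j),\qquad
a_j=\lambda_j^2=\frac{t_j^8(1+\mu_j)}{2\zeta},\qquad\xi_j=(t_j,0).
\]
The function $S$ accounts for the slow drift of the tension. With
$\nu(t)=\nu_j$ on $(t_{j+1},t_j]$, we map $S$ to
\[
\hat S(t)=\frac6{t^6}\int_0^ts^5\,\nu(s)\,ds .
\]
Since $|\nu_j|\le2\beta$ and $t\hat S'=6(\nu-\hat S)$, this function obeys the
bounds imposed on $S$.

We regard each bubble as a stack with $H=0$. Its ball $B^j$ has radius
$\rho_0=t_j^{21/10}$, so that $b_0=a_j\rho_0^{-4}\asymp t_j^{-2/5}$, and we
take $d_0=t_j^2$. Write $F^j$ and $\Phi^j$ for its source and its forces. Put
\[
u=Gf+\sum_jGF^j,\qquad h^j=u-GF^j .
\]
We have $\|Gf\|_{C^1}\le Cr^{1/2}$, and
\begin{equation}\label{sum}
\sum_it_i^8\,(t_i^2+|x-\xi_i|)^{-4}\le C\qquad\text{for all }x=(t,z).
\end{equation}
Indeed, the indices with $t/2\le t_i\le2t$ contribute at most $C\zeta$. For the
other indices $|x-\xi_i|\ge t_i/2$, and they contribute at most
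$C\sum t_i^4\le Cr^3$. The same splitting gives $0\le h^j\le C$ and
$|\nabla h^j|\le Ct_j^{-2}$ on $B^j$. So \eqref{stack} and \eqref{data} hold,
with $\varepsilon\to0$ as $r\to0$.

Map $f$ to $\hat f=\one_{D\setminus\bigcup B^j}\,Ku^2$. By \eqref{sum},
$u\le C$ off the balls $B(\xi_j,t_j^2)$, and $u\le Ct_j^{-2/5}$ in
$B(\xi_j,t_j^2)\setminus B^j$. Hence
\[
\int\hat f^{\,12}\le Cr^6+C\sum_jt_j^{12-48/5}\le1
\]
for small $r$.

\subsection{The forces}

Let $j\ge J$. We use \eqref{poh}, in which $\rho_0^5b_0^3=O(t_j^{93/10})$.

For $|i-j|<J$ we have $t_i=t_j(1+o(1))$ and $S(t_i)=S(t_j)+o(1)$. For two such
indices, $|t_i-t_{i'}|=|i-i'|\,t_j^2\,(1+\nu_{ii'}+o(1))$. We shall expand to
first order in $\mu$ and $\nu$, with error $O(\beta^2)=O(\delta)$.

\medskip\noindent
{\it Dilations.} By Lemma \ref{shape}(a),(d),
\[
\Phi^j(x-\xi_j)=2a_j\Bigl(\sum_{i\ne j}a_i|t_i-t_j|^{-4}-1+O(\delta)\Bigr).
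\]
Here the term $-1$ comes from $-|z|^2/(5I_2)$. The term $-ct^8$ contributes
$O(\lambda_jt_j^7)=o(a_j)$. As in \eqref{sum}, the indices with $|i-j|\ge J$
contribute $O(J^{-3}+r^3)$ to the sum. Since $\Lambda^1$ vanishes on the
constant pair $(-\frac43S,-\frac13S)$, we get
\begin{equation}\label{W1}
W^1_j:=\frac{\Phi^j(x-\xi_j)}{2a_j}=\Lambda^1(\bar\mu,\bar\nu)_j+O(\delta).
\end{equation}

\medskip\noindent
{\it Translations.} For each $i$,
\[
\Phi^i(\partial_t)=\sum_{i'\ne i}\int F^i\,\partial_tGF^{i'}
-\frac6\zeta\,t_i^7\,(1+O(\delta)),
\]
because $Gf$ and the boundary term contribute $o(t_i^7)$. We sum over $i>j$.
The double series converges absolutely, being dominated by $C\sum t_i^6$. The
terms with both indices larger than $j$ cancel exactly, by antisymmetry. This
leaves
\[
\sum_{i>j}\Phi^i(\partial_t)
=(1+O(\delta))\sum_{i\le j<i'}\frac{4a_ia_{i'}}{(t_i-t_{i'})^5}
-(1+O(\delta))\,\frac6\zeta\sum_{i>j}t_i^7 .
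\]
In the first sum, the pairs with $t_i>2t_j$ or $t_{i'}<t_j/2$ have
$t_i-t_{i'}\ge t_i/2$. They contribute at most
$Ct_j^7\sum t_i^3=o(t_j^6)$. The other pairs with $i'-i\ge J$ contribute
$O(J^{-3}t_j^6)$. So the first sum equals
\[
\zeta^{-1}t_j^6\,\bigl(1+\Lambda^2(\bar\mu,\bar\nu)_j-S(t_j)+O(\delta)\bigr).
\]
Since $t_i^7=t_i^5(t_i-t_{i+1})/(1+\nu_i)$, we also have
$6\sum_{i>j}t_i^7=t_j^6\,(1-\hat S(t_j)+O(\delta))$. Therefore
\begin{equation}\label{W2}
W^2_j:=\zeta t_j^{-6}\sum_{i>j}\Phi^i(\partial_t)-(\hat S-S)(t_j)
=\Lambda^2(\bar\mu,\bar\nu)_j+O(\delta).
\end{equation}

\subsection{Proof of Main Theorem \ref{main}(b)}

Let $W=\bigl((W^1_j)_{j>J},(W^2_j)_{j\ge J}\bigr)$, and map
$(\bar\mu,\bar\nu)$ to $(\bar\mu,\bar\nu)-\Lambda^{-1}W$. By \eqref{W1},
\eqref{W2} and Lemma \ref{chain}, the image is $O(\delta)$. So its entries lie
in $[-\beta,\beta]$. All the series above converge uniformly in the unknowns,
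so the full map is continuous.

At a fixed point, $W=0$ and $\hat S=S$. Hence
$\Phi^j(x-\xi_j)=\Phi^j(\partial_t)=0$ for $j>J$. By symmetry and
Lemma~\ref{force}(c), $F^j=Ku^2$ on $B^j$ for $j>J$. Since also $\hat f=f$, the
positive function $u$ solves \eqref{eq} in $\{0<|x|<t_{J+1}\}$. Finally,
$u(\xi_j)\ge\frac12\lambda_j^{-2}\asymp t_j^{-8}$. \qed

\section{The threshold of regularity}

\subsection{One bubble on a smooth solution}

We first choose a smooth positive solution $u_0$ of \eqref{eq} on $\R^n$ with
curvature function $K_0>0$. If $n\ne6$, take $u_0=V$ and $K_0=1$.

If $n=6$, let $\tilde u(|z|)$ be the local radial solution on $\R^5$ of
$\Delta\tilde u+24\bigl(1-|z|^2/(5I_2)\bigr)\tilde u^2=0$ with $\tilde u(0)=1$.
Both $\tilde u-V$ and $\Delta(\tilde u-V)$ are $O(|x|^2)$. Put
$u_0=V+\chi(\tilde u-V)$. Here $\chi$ is a logarithmic cut-off, equal to $1$
near $0$ and supported in a small ball, with
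$|x||\nabla\chi|+|x|^2|\nabla^2\chi|$ small. Then $K_0=-\Delta u_0/(24u_0^2)$
is positive, and it equals $1-|z|^2/(5I_2)$ near $0$.

In all dimensions we now write $x=(t,z)\in\R\times\R^{n-1}$.

\begin{lemma}\label{one}
Let $\xi$ be a point of the $t$-axis near $0$, and let $D$ be a small ball
centered at $\xi$. Along a sequence $\lambda\to0$ there are smooth positive
functions $u_\lambda,K_\lambda$ on $D$ such that
\begin{itemize}
\item $\Delta u_\lambda+n(n-2)K_\lambda u_\lambda^p=0$ in $D$;
\item $u_\lambda(\xi)\to\infty$, and $u_\lambda\to u_0$ in
$C^\infty_{\rm loc}(D\setminus\{\xi\})$;
\item if $n\ge6$, $K_\lambda\to K_0$ in $C^\infty(\overline D)$;
\item if $n\le5$, $K_\lambda=1+\lambda^\gamma\psi((x-\xi)/\lambda)$, with
$\psi$ in a bounded subset of $C_c^\infty(B(0,1))$ that does not depend on
$\xi$ or $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\psi_0$ even and $\psi_1,\dots,\psi_n$ odd, with
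\[
\frac1{2^*}\int(\eta\cdot\nabla\psi_0)V^{2^*}=-1,\qquad
\frac1{2^*}\int(\partial_{\alpha'}\psi_\alpha)V^{2^*}=\delta_{\alpha\alpha'}
\quad(1\le\alpha,\alpha'\le n).
\]
For $n\ge6$ take $\psi_0=-|\eta_z|^2/(2(n-1)I_2)$ and
$\psi_\alpha=\eta_\alpha/I_0$. For $n\le5$ take suitable multiples of
$\chi_0$ and $\eta_\alpha\chi_0$, where $\chi_0\ge0$ is a radial bump supported
in the unit ball.

Use the stack with $H=0$, center $\xi$, scale $\lambda$, $b_0=u_0(\xi)$ and
$d_0=1$. For $\theta\in[-1,1]^{n+1}$ and $\eta=(x-\xi)/\lambda$, put
\[
K=1+\lambda^\gamma\Bigl(\gamma b_0(1+C_1\delta\theta_0)\,\psi_0(\eta)
+C_1\delta\sum_\alpha\theta_\alpha\psi_\alpha(\eta)\Bigr).
\]
Put $h=u_0+Gf$, where $\|f\|_{L^{2n}(D)}\le\delta$. Then \eqref{data} holds,
and so does \eqref{bg} for $i=0$ with $g_0=\nabla u_0(\xi)$. If
$C_1\delta\le1$, Lemmas \ref{shape}(d) and \ref{force}(b) give
\[
\Phi_0(Z_0)=\lambda^\gamma\bigl(-\gamma b_0C_1\delta\theta_0+O(\delta)\bigr),
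\qquad
\lambda\,\Phi_0(\partial_\alpha)
=\lambda^\gamma\bigl(C_1\delta\theta_\alpha+O(\delta)\bigr),
\]
with constants independent of $C_1$, $\xi$ and $D$. Fix $C_1$ so large that the
sign rule applies.

Map $f$ to $\hat f=\one_{D\setminus B_0}Ku^p-K_0u_0^p$ on $D$. Let $\varrho$ be
the radius of $D$. On $D$ we have $|Gf|\le C\varrho^{3/2}\delta$ and
$|K-K_0|\le CC_1\delta\varrho^2+o(1)$. For $n=6$ this uses $b_0=1$. Off $B_0$
we have $GF\le C(\rho_0/|x-\xi|)^{n-2}$, and $\rho_0=o(1)$. Thus
$\|\hat f\|_{L^{2n}}\le C\varrho^{3/2}\delta+o(1)\le\delta$ if $\varrho$ is
small.

A fixed point gives a solution in $D$ with
$u(\xi)\ge\frac12\lambda^{-\gamma}$. Now let $\delta\to0$, with $\lambda$
correspondingly small. Then $u\to u_0$ locally uniformly in
$D\setminus\{\xi\}$. The convergence is smooth by elliptic regularity. The
claims about $K$ are immediate from its formula.
\end{proof}

\subsection{Back to $S^n$: proof of Theorem \ref{sphere}}

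For large $j$ take $\xi_j=(2^{-j},0)$, disjoint small balls $D_j$ centered at
these points, and cut-offs $\chi_j\in C_c^\infty(D_j)$ equal to $1$ near
$\xi_j$, with $0\le\chi_j\le1$. Let $u_j$ be a function from Lemma \ref{one} on
$D_j$, with scale $\lambda_j$. Put
\[
u=u_0+\sum_j\chi_j(u_j-u_0),\qquad
K=-\frac{\Delta u}{n(n-2)\,u^p}.
\]
Taking $\lambda_j$ small enough, we can arrange that
$u(\xi_j)\ge j\,\Theta(|\xi_j|)$ and that
\[
K=K_0+\sum_j(k_j+k_j').
\]
Here $k_j,k_j'\in C_c^\infty(D_j)$ and $\|k_j\|_{C^j}\le2^{-j}$. If $n\ge6$
then $k_j'=0$, and so $K$ extends smoothly across $0$.

If $n\le5$, then $k_j'=\lambda_j^\gamma\psi_j((x-\xi_j)/\lambda_j)$. These
functions have disjoint supports. By scaling they are bounded in
$C^{0,1/2}$, $C^{0,1}$ and $C^{1,1/2}$ for $n=3,4,5$ respectively. They tend to
$0$ uniformly, and in $C^1$ when $n=5$. So their sum belongs to the same class.

In all cases $K>0$ if we start from a sufficiently large $j$. Outside a
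neighborhood of $0$ we have $u=V$ and $K=1$. Hence, under stereographic
projection, the metric $u^{4/(n-2)}dx^2$ and the function $K$ extend smoothly
across the north pole. \qed

\end{document}
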